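\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\P{\mathcal P}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\d{\partial}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[Planar Coulomb equations with large data]{Planar Vlasov--Poisson and Schr\"odinger--Poisson equations with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

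\begin{abstract}
We describe the large time dynamics of the repulsive Vlasov--Poisson and Schr\"odinger--Poisson equations in the plane, for data of arbitrary size. Every solution disperses at the rate $t\sqrt{\ln t}$. After rescaling, either the density converges to the uniform distribution on a disc, or each of its limit points charges a curve. We rule out the second case for radial data. For radial plasmas whose angular momenta do not vanish, we also obtain the exact decay $1/(2\pi t^2\ln t)$ of the density, the asymptotics of every characteristic, and modified scattering. This settles the questions raised for the nonrelativistic equation by Ben-Artzi, Morisse and Pankavich. The starting point is the method used by Carles and Ferriere for the logarithmic Schr\"odinger equation.
\end{abstract}

\maketitle

\section{Introduction}

We consider two models for a cloud of identical charges in the plane: the Vlasov--Poisson equation
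\begin{equation}\label{eq:VP}
\d_tf+v\cdot\nabla_xf+E[n]\cdot\nabla_vf=0,\quad n=\int_{\R^2}f\,dv,\quad f_{\mid t=0}=f_0,
\end{equation}
and the Schr\"odinger--Poisson equation
\begin{equation}\label{eq:SP}
i\d_tu+\frac12\Delta u=-\left(\ln|\cdot|\ast n\right)u,\quad n=|u|^2,\quad u_{\mid t=0}=u_0.
\end{equation}
Here $x,v\in\R^2$ and $E[n]=\frac{x}{|x|^2}\ast n$. We always assume
\[
0\le f_0\in C^1_c(\R^4),\qquad u_0\in\Sigma=\{g\in H^1(\R^2),\ |x|g\in L^2(\R^2)\}.
\]
Then \eqref{eq:VP} has a unique global classical solution \cite{UO,Wo}. Equation \eqref{eq:SP} has a unique global solution in the energy space \cite{Ma}, which remains in $\Sigma$ by the usual estimate $\frac{d}{dt}\|xu\|_{L^2}\le\|\nabla u\|_{L^2}$. The mass $\int n$ is conserved, and so is the energy
\[
\mathcal H=K_0+\frac12\D(n),\qquad \D(n):=-\iint\ln|x-x'|\,n(dx)\,n(dx'),
\]
where $K_0=\frac12\iint|v|^2f$ or $K_0=\frac12\|\nabla u\|_{L^2}^2$. The scalings $\kappa^2f(t,\kappa x,\kappa v)$ and $\kappa^2u(\kappa^2t,\kappa x)$ (the latter up to a time dependent phase) allow us to assume that \emph{the mass is equal to one}. No smallness is assumed.

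Along free trajectories, the field is of order $1/t$. This is not integrable in time, so the dynamics cannot be a perturbation of the free one.

\subsection{Mathematical background}

Dolbeault and Rein \cite{DR} constructed Lyapunov functionals for \eqref{eq:VP} and \eqref{eq:SP} by time dependent rescalings, following the one-dimensional analysis of \cite{BKR}. In dimension three, related variables were recently used in \cite{Wa} to bound the velocities of large solutions. In dimension two, the review of the literature in \cite{IRW} identifies the following theorem as the strongest result on the large time behavior of \eqref{eq:VP}.

We call $f_0$ \emph{radial} if it is invariant under simultaneous rotations of $x$ and $v$. In that case $f$ is a function of $t$ and of
\[
R=|x|,\qquad V=\frac{x\cdot v}{|x|},\qquad L=x\wedge v.
\]
A \emph{particle} is a characteristic issued from $\supp f_0$.

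\begin{theorem}[{\cite[Theorem~1 and Lemma~1]{BMP}}]\label{theo:BMP}
Let $f_0$ be radial, with
\begin{equation}\label{eq:A}
x\wedge v\ne0\quad\text{on }\supp f_0.
\end{equation}
There exists $r_*>0$ such that every particle satisfies $R(t)\ge r_*t$ for $t\ge0$. For large $t$, the largest value of $R(t)$ is comparable to $t\sqrt{\ln t}$, and
\[
\frac1{t^2\ln t}\lesssim\|n(t)\|_{L^\infty}\lesssim\frac1t,\qquad
\frac1{t\sqrt{\ln t}}\lesssim\|E[n(t)]\|_{L^\infty}\lesssim\frac1t.
\]
\end{theorem}

Besides the gaps in these bounds, two problems are explicitly left open in \cite{BMP}. The first is to decide whether all particles move at the rate $t\sqrt{\ln t}$, or whether several rates coexist. The second is to decide whether $f$, or its spatial average, converges in some modified sense. It is conjectured there that the law of the angular momentum is the only microscopic information which survives in the limit. To our knowledge, no asymptotic profile was known for large solutions of \eqref{eq:VP} or \eqref{eq:SP}.

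The rate $t\sqrt{\ln t}$ also governs the defocusing logarithmic Schr\"odinger equation, whose rescaled density converges to a universal Gaussian \cite{CG}. We follow the approach of Carles and Ferriere \cite{CF} to that equation. They rescale by the solution of $\ddot\tau=c/\tau$, derive a dissipated energy, and pass to the limit in hydrodynamic variables \cite[Section~5]{CF}. They also characterize the Gaussian by an inequality between entropy and second moment \cite[Lemma~4.2]{CF}. Since the Coulomb energy in the plane scales like an entropy, the rescaling carries over. The inequality has a counterpart too, in which the sup norm replaces the entropy and a disc replaces the Gaussian (Lemma~\ref{lem:moment}). The new difficulty is that the limit problem is nonlinear, and has many singular equilibria.

\subsection{Main results}

Let $\tau$ solve
\[
\ddot\tau=\frac1\tau,\quad\tau(0)=1,\quad\dot\tau(0)=0.
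\]
Then $\dot\tau^2=2\ln\tau$, hence
\begin{equation}\label{eq:tau}
\tau(t)=t\sqrt{2\ln t}\left(1+O\left(\frac{\ln\ln t}{\ln t}\right)\right).
\end{equation}
We introduce the rescaled density and the circular law,
\[
\rho(t,y)=\tau(t)^2\,n(t,\tau(t)y),\qquad\mu=\frac1\pi\mathbf 1_{|y|<1},
\]
and the kinetic energy in the expanding frame,
\[
K(t)=\frac12\iint\left|v-\frac{\dot\tau}\tau x\right|^2f\,dxdv
\quad\text{or}\quad
K(t)=\frac12\left\|\nabla u-i\frac{\dot\tau}\tau xu\right\|_{L^2}^2.
\]
It is classical \cite{ST} that $\mu$ is the unique minimizer, among probability measures, of
\[
\F(\nu)=\frac12\D(\nu)+\frac12\int|y|^2d\nu.
\]
A probability measure $\nu$ with $\F(\nu)<\infty$ is called \emph{critical} if, for all $\varphi\in C_c^\infty(\R^2;\R^2)$,
\begin{equation}\label{eq:critical}
\frac12\iint\frac{(\varphi(y)-\varphi(y'))\cdot(y-y')}{|y-y'|^2}\,d\nu(y)d\nu(y')=\int y\cdot\varphi\,d\nu.
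\end{equation}
We denote by $W_1$ and $W_2$ the Wasserstein distances.

\subsubsection{General data}

\begin{theorem}\label{theo:general}
For every solution to \eqref{eq:VP} or \eqref{eq:SP}, the following holds.
\begin{enumerate}
\item As $t\to\infty$, $K(t)\to0$ and $\int|y|^2\rho(t,y)dy=\frac12+O(1/\ln t)$.
\item From every sequence $t_k\to\infty$, one can extract a subsequence such that
\begin{equation}\label{eq:conv}
W_2(\rho(t_k),\nu)+\|E[\rho(t_k)]-E[\nu]\|_{L^2}\to0
\end{equation}
for some critical measure $\nu$. All these limit points have the same energy $\F(\nu)$.
\item Either $\rho(t)\to\mu$ as $t\to\infty$, in the sense of \eqref{eq:conv}, or every limit point gives positive mass to some $C^1$ curve.
\end{enumerate}
\end{theorem}

In particular, $\rho(t)\to\mu$ as soon as $\rho$ is bounded in some $L^p$, $p>1$, along a single sequence of times going to infinity.

\begin{remark}
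Singular critical measures exist. Two examples are the uniform measure on the circle $|y|^2=1/2$, and the semicircle law $\frac1\pi\sqrt{2-y_1^2}\,dy_1$ on a segment. Each of them generates a self-similar measure-valued solution to \eqref{eq:VP}. Without symmetry, we do not know whether the solutions considered here can converge to such a measure.
\end{remark}

\subsubsection{Radial data}

For radial data, the profile is universal.

\begin{theorem}\label{theo:radial}
Suppose that $f_0$ is radial, or that $u_0(Re^{i\vartheta})=e^{ij\vartheta}u_0(R)$ for some $j\in\mathbb Z$. Then
\[
W_2(\rho(t),\mu)+\|E[\rho(t)]-E[\mu]\|_{L^2}\to0\quad\text{as }t\to\infty.
\]
\end{theorem}

\subsubsection{Pointwise behavior of radial plasmas}

Under the assumptions of Theorem~\ref{theo:BMP}, we can describe the solution completely. Let $M(t,R)$ be the mass contained in $\{|x|\le R\}$, extended by zero for $R\le0$.

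\begin{theorem}\label{theo:pointwise}
Let $f_0$ be radial and satisfy \eqref{eq:A}.
\begin{enumerate}
\item As $t\to\infty$,
\[
\|n(t)\|_{L^\infty}\sim\frac1{2\pi t^2\ln t},\qquad
\|E[n(t)]\|_{L^\infty}\sim\frac1{t\sqrt{2\ln t}},
\]
and $\|\rho(t)-\mu\|_{L^1}=O\big(\sqrt{\ln\ln t/\ln t}\big)$.
\item There is a continuous function $m_\infty:\supp f_0\to[0,1]$, uniformly distributed under $f_0\,dxdv$, such that, uniformly over all particles,
\[
\frac{R(t)^2}{t^2}=2m_\infty\ln t+O(\ln\ln t),\qquad V(t)^2=2m_\infty\ln t+O(\ln\ln t).
\]
We have $m_\infty>0$ wherever $f_0>0$. The function $m_\infty$ vanishes at some point of $\supp f_0$, and at every such point $R(t)/t$ has a finite positive limit.
\item For some $t_0>0$, the system
\[
\d_tU+U\d_RU=\frac{M}{R},\quad\d_ta+U\d_Ra=0,\quad U_{\mid t=t_0}=a_{\mid t=t_0}=\frac R{t_0},
\]
has a classical solution on $[t_0,\infty)\times\R$, with $\d_Ra>0$. There exists $f_\infty\in C_c(\R^3)$ such that for all $\eps>0$, uniformly in $(R,V,L)$,
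\[
f(t,R,V,L)=f_\infty\left(a(t,R),\frac{V-U(t,R)}{\d_Ra(t,R)},L\right)+O(t^{-1+\eps}).
\]
\end{enumerate}
\end{theorem}

Point (2) solves the first problem of \cite{BMP}: every particle with $f_0>0$ has the maximal rate, but some particles on the boundary of the support have a linear rate.

Point (3) solves the second one. The change of variables preserves $dR\,dV$, so $f_\infty(\cdot,\cdot,L)$ and $f_0(\cdot,\cdot,L)$ are equimeasurable for every $L$. Thus the macroscopic profile forgets the data, whereas the scattering state retains much more than the law of $L$, contrary to the conjecture.

\subsection{Outline of the paper}

Section~\ref{sec:rescaled} contains the rescaled system and its a priori estimates. Theorem~\ref{theo:general} is proved in Section~\ref{sec:general}, by an interaction Morawetz estimate and a description of critical measures. In Section~\ref{sec:radial}, a second Morawetz estimate excludes concentration on circles, which yields Theorem~\ref{theo:radial}. Theorem~\ref{theo:pointwise} is proved in Section~\ref{sec:pointwise}.

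\section{The rescaled system}\label{sec:rescaled}

\subsection{Hydrodynamic formulation}

For \eqref{eq:VP}, set $\hbar=0$ and
\[
(\rho,J,S)(t,y)=\tau^2\int(1,\xi,\xi\otimes\xi)\,f(t,\tau y,\dot\tau y+\xi)\,d\xi.
\]
For \eqref{eq:SP}, set $\hbar=1$, write $u=\tau^{-1}\psi(t,x/\tau)e^{i\dot\tau|x|^2/(2\tau)}$, and let
\[
\rho=|\psi|^2,\quad J=\tau^{-1}\IM(\bar\psi\nabla\psi),\quad S=\tau^{-2}\RE(\nabla\psi\otimes\nabla\bar\psi).
\]
In both cases,
\begin{equation}\label{eq:CS}
S\ge0,\quad J\otimes J\le\rho S,\quad\int\tr S=2K,\quad\|J\|_{L^1}\le\sqrt{2K},
\end{equation}
and the local conservation laws of mass and momentum become
\[
\tau\d_t\rho+\DIV J=0,\qquad
\d_t(\tau J)+\DIV S=\rho\,(E[\rho]-y)+\frac\hbar{4\tau^2}\nabla\Delta\rho.
\]
For a vector field $\varphi(t,y)$, which is $C^1$ in $t$, and smooth with bounded derivatives in $y$, we get
\begin{equation}\label{eq:weak}
\begin{aligned}
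\frac d{dt}\left(\tau\int\varphi\cdot J\right)&=\int\tau\d_t\varphi\cdot J+\int\nabla\varphi:S-\frac\hbar{4\tau^2}\int\rho\,\Delta\DIV\varphi\\
&\quad+\int\varphi\cdot(E[\rho]-y)\rho.
\end{aligned}
\end{equation}
By symmetrization, $\int\varphi\cdot E[\rho]\rho$ is the left hand side of \eqref{eq:critical} with $\nu=\rho$.

\subsection{A priori estimates}

The next lemma corresponds to \cite[Lemma~5.1]{CF}. The functional $\P$ is that of \cite{DR}.

\begin{lemma}\label{lem:apriori}
The function $\P=K+\F(\rho)$ satisfies $\dot\P=-2\frac{\dot\tau}\tau K$, and has a finite limit $\P_\infty$. The quantities $K$, $\D(\rho)$ and $I=\int|y|^2\rho$ are bounded for $t\ge0$, and
\[
\int_0^\infty\frac{\dot\tau}\tau K\,dt<\infty,\qquad I(t)=\frac12+O\left(\frac1{\ln t}\right).
\]
\end{lemma}

\begin{proof}
Let $A=\int y\cdot J$. We have $\tau\dot I=2A$, and \eqref{eq:weak} with $\varphi=y$ gives $\frac d{dt}(\tau A)=2K+\frac12-I$. Since $K_0=K+\dot\tau A+\frac12\dot\tau^2I$ and $\D(n)=\D(\rho)-\ln\tau$,
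\[
\P=\mathcal H-\dot\tau A+\frac{1-\dot\tau^2}2I+\frac12\ln\tau.
\]
Differentiating, we find the formula for $\dot\P$. The inequality $\ln|z|\le|z|^2/4$ implies $\F(\rho)\ge I/4$, and all the bounds follow.

In particular, $K_0=\mathcal H-\frac12\D(\rho)+\frac12\ln\tau=\frac14\dot\tau^2+O(1)$. The virial identity reads
\[
\frac{d^2}{dt^2}(\tau^2I)=4K_0+1=\dot\tau^2+O(1),
\]
while $\frac{d^2}{dt^2}(\tau^2/2)=\dot\tau^2+1$. Hence $\tau^2(I-\frac12)=O(1+t^2)$.
\end{proof}

\subsection{An inequality for the second moment}

The following quantitative form of the bathtub principle replaces \cite[Lemma~4.2]{CF}. A similar argument appears in \cite{BLL}, for the first order analogue of \eqref{eq:VP}.

\begin{lemma}\label{lem:moment}
Let $\eps\ge0$, and let $\rho$ be a probability density with $\rho\le\frac{1+\eps}\pi$ and $\int|y|^2\rho\le\frac12+\eps$. Then $\|\rho-\mu\|_{L^1}\le\eps+4\sqrt\eps$.
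\end{lemma}

\begin{proof}
We may assume $\eps>0$. Let $\tilde\rho=\min(\rho,1/\pi)$, so that $\int(\rho-\tilde\rho)\le\eps$. The function $(|y|^2-1)(\tilde\rho-\mu)$ is nonnegative, and its integral is at most
\[
\int(|y|^2-1)(\rho-\mu)+\int(\rho-\tilde\rho)\le2\eps.
\]
The set where $\big||y|^2-1\big|<\sqrt\eps$ has area at most $2\pi\sqrt\eps$, and $|\tilde\rho-\mu|\le1/\pi$. This set and its complement thus contribute at most $2\sqrt\eps$ each to $\|\tilde\rho-\mu\|_{L^1}$.
\end{proof}

\subsection{Slow time}

Given $t_k\to\infty$, define $t_k'$ by $\dot\tau(t_k')=e\,\dot\tau(t_k)$, and set
\[
T_k=[t_k,t_k'],\qquad\langle g\rangle_k=\int_{T_k}g(t)\frac{dt}{\tau\dot\tau}.
\]
This is an average, since $\frac d{dt}\ln\dot\tau=\frac1{\tau\dot\tau}$. By Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:Ksmall}
\langle\dot\tau^2K\rangle_k\to0.
\end{equation}

\begin{lemma}\label{lem:slow}
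We have $\sup_{t\in T_k}W_1(\rho(t),\rho(t_k))\to0$. Moreover, there is a sequence $\eps_k\to0$ such that, if $\A$ is locally absolutely continuous and $|\A|\le C_0\sqrt K$, then
\[
\left|\left\langle\frac d{dt}(\tau\A)\right\rangle_k\right|\le C_0\eps_k.
\]
\end{lemma}

\begin{proof}
By the continuity equation, the distance is at most $\langle\dot\tau\|J\|_{L^1}\rangle_k\le\langle2\dot\tau^2K\rangle_k^{1/2}$. Next, an integration by parts gives
\[
\left\langle\frac d{dt}(\tau\A)\right\rangle_k=\left[\frac\A{\dot\tau}\right]_{t_k}^{t_k'}+\left\langle\left(\dot\tau+\frac1{\dot\tau}\right)\A\right\rangle_k.
\]
We conclude by \eqref{eq:Ksmall}, since $K$ is bounded and $\dot\tau\to\infty$.
\end{proof}

\section{General data}\label{sec:general}

\subsection{Limit points}

Let $t_k\to\infty$. As $I$ is bounded, we may assume that $W_1(\rho(t_k),\nu)\to0$ for some probability measure $\nu$. By Lemma~\ref{lem:slow},
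\begin{equation}\label{eq:window}
\sup_{t\in T_k}W_1(\rho(t),\nu)\to0.
\end{equation}
The functional $\D$ is lower semicontinuous under narrow convergence with bounded second moments. Therefore $\F(\nu)<\infty$, and $\nu$ has no atom.

Average \eqref{eq:weak} over $T_k$, for a fixed $\varphi\in C_c^\infty$. The left hand side and the terms involving $S$ and $\hbar$ go to zero. The kernel in \eqref{eq:critical} is bounded, and continuous outside the diagonal, which is negligible for $\nu\otimes\nu$. We may thus pass to the limit in the last term, and $\nu$ is critical.

Taking for $\varphi$ truncations of $y$, we see that every critical measure satisfies
\begin{equation}\label{eq:half}
\int|y|^2d\nu=\frac12.
\end{equation}
In view of Lemma~\ref{lem:apriori}, the second moments converge, so $W_2(\rho(t_k),\nu)\to0$.

\subsection{Convergence of the energy}

To prevent a loss of energy at small scales, we use the interaction Morawetz multiplier of \cite{CKSTT,CGT,PV}. Set
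\[
\M(t)=\iiint\frac{\rho(t,y)\rho(t,y')\rho(t,z)}{\diam\{y,y',z\}}\,dy\,dy'dz.
\]

\begin{lemma}\label{lem:morawetz}
The sequence $\langle\M\rangle_k$ is bounded.
\end{lemma}

\begin{proof}
Let $\Phi$ be the convolution of $|\cdot|$ with a normalized Gaussian of width $\delta$. It is smooth, even and convex, with $|\nabla\Phi|\le1$, and the Fourier transform of $-\Delta^2\Phi$ is nonnegative. Apply \eqref{eq:weak} with $\varphi=\nabla\Phi\ast\rho$. The term involving $\hbar$ is nonnegative. The first two terms add up to
\[
\iint\nabla^2\Phi(y-y'):\big(S(y)\rho(y')-J(y)\otimes J(y')\big)\,dydy',
\]
which is nonnegative by \eqref{eq:CS}, after symmetrization in $(y,y')$. Also, $|\int\varphi\cdot y\rho|\le\sqrt I$. By Lemma~\ref{lem:slow}, the averages of
\[
\int\varphi\cdot E[\rho]\rho=\frac12\iiint\frac{(y-z)\cdot\big(\nabla\Phi(y-y')-\nabla\Phi(z-y')\big)}{|y-z|^2}\rho(y)\rho(y')\rho(z)
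\]
are bounded uniformly in $k$ and $\delta$.

The last kernel is nonnegative. As $\delta\to0$, it converges almost everywhere to
\[
\frac{(|y-y'|+|z-y'|)(1-\cos\gamma)}{|y-z|^2},
\]
where $\gamma$ is the angle at $y'$ of the triangle $yy'z$. When $|y-z|$ is the longest side, $\gamma\ge\pi/3$, and this limit is at least $1/(2|y-z|)$. Fatou's lemma and the symmetry of $\M$ yield the result.
\end{proof}

By Lemma~\ref{lem:morawetz} and \eqref{eq:Ksmall}, there are times $\tilde t_k\in T_k$ at which $\M+\dot\tau^2K\le C$. At these times, for all $r>0$,
\[
\iint_{|y-y'|<r}\rho(y)\rho(y')\le\left(\int\Big(\int_{|y-y'|<r}\rho(y')\,dy'\Big)^2\rho(y)\,dy\right)^{1/2}\le\sqrt{2Cr}.
\]
Integrating against $dr/r$ on $(0,\delta)$, we obtain
\[
\iint\ln_+\frac\delta{|y-y'|}\,\rho(y)\rho(y')\lesssim\sqrt\delta.
\]
Together with \eqref{eq:window}, this gives $\D(\rho(\tilde t_k))\to\D(\nu)$. Since $K(\tilde t_k)\to0$ and $I\to\frac12$, we infer from \eqref{eq:half} that
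\[
\F(\nu)=\P_\infty.
\]

We go back to the times $t_k$. We know that $K(t_k)+\F(\rho(t_k))\to\F(\nu)$, and that $\liminf\F(\rho(t_k))\ge\F(\nu)$. Hence $K(t_k)\to0$ and $\D(\rho(t_k))\to\D(\nu)$. Finally,
\[
\frac1{2\pi}\|E[\rho]-E[\nu]\|_{L^2}^2=\D(\rho-\nu)=2\D(\rho)+2\D(\nu)-4\D\left(\frac{\rho+\nu}2\right)
\]
goes to zero along $t_k$, by lower semicontinuity. This proves the first two points of Theorem~\ref{theo:general}.

\subsection{Critical measures}

Squaring the Cauchy transform, as we do next, is a standard device for limiting vorticities in Ginzburg--Landau theory; see \cite{SS,Ro}. The last step of the proof is a removability argument in the spirit of \cite{JL}.

\begin{proposition}\label{prop:critical}
If $\nu$ is critical and $\nu\ne\mu$, then $\nu$ gives positive mass to some $C^1$ curve.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, and let $\mathcal C(w)=\int(w-z)^{-1}d\nu(z)$, so that $\bar\d\mathcal C=\pi\nu$. On every bounded set,
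\[
\int\frac{dw}{|w-z||w-z'|}\lesssim1+\ln_+\frac1{|z-z'|}.
\]
Thus $\mathcal C\in L^2_{\rm loc}$, and we may use Fubini's theorem below. For $\phi\in C_c^\infty(\mathbb C;\mathbb C)$, partial fractions and \eqref{eq:critical}, applied to $\phi$ and $i\phi$, give
\[
\int\mathcal C^2\,\bar\d\phi=-\pi\iint\frac{\phi(z)-\phi(z')}{z-z'}\,d\nu\,d\nu=-2\pi\int\bar z\phi\,d\nu.
\]
So $\bar\d(\mathcal C^2)=2\pi\bar z\nu$. Setting $H=\mathcal C-\bar z$ and $Q=H^2$, we infer
\[
\bar\d Q=-2H,\qquad\bar\d H=\pi\nu-1.
\]
By elliptic regularity, $Q\in H^1_{\rm loc}$. Then $H\in L^p_{\rm loc}$ and $Q\in W^{1,p}_{\rm loc}$ for all $p<\infty$. In particular, $Q$ is continuous, and $\Omega=\{Q\ne0\}$ is open.

\smallbreak
\emph{First case: $\nu(\Omega)>0$.} Choose a small disc in $\Omega$ with positive mass, and a continuous square root $g\in W^{1,p}$ of $Q$ on it, bounded away from zero. The function $\varsigma=H/g$ takes the values $\pm1$. We have $\bar\d g=-\varsigma$, hence $\bar\d\varsigma=\pi\nu/g$. Since $\varsigma$ is real-valued, it has bounded variation, and $|\nabla\varsigma|=2\pi\nu/|g|$.

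By De Giorgi's structure theorem \cite[Chapter~5]{EG}, the gradient of the indicator function of a planar set of finite perimeter is carried by countably many $C^1$ curves. One of these curves has positive $\nu$-measure.

\smallbreak
\emph{Second case: $\nu(\Omega)=0$.} Then $H$ is smooth in $\Omega$. As $|H|^2=|Q|$, it has a continuous representative, which vanishes exactly outside $\Omega$. The function $\Psi=\frac12|y|^2-\ln|\cdot|\ast\nu$ has gradient $-\bar H$. It is therefore $C^1$, and it is smooth with $\Delta\Psi=2$ on $\{\nabla\Psi\ne0\}$.

We claim that $\Psi$ is subharmonic. If not, there is a quadratic polynomial $P$, with $\Delta P<0$ and invertible Hessian, such that $\Psi-P$ has a strict local maximum at some point $y_0$. For small $b\in\R^2$, the function $\Psi-P(\cdot-b)$ has a local maximum at a point $y_b$ close to $y_0$. Necessarily $\nabla\Psi(y_b)=0$, for otherwise $2=\Delta\Psi(y_b)\le\Delta P$. So $y_b-b$ is the unique critical point of $P$, that is, $y_b=y_0+b$. Hence $\Psi$ is constant near $y_0$, and $P$ has a local minimum at $y_0$. This contradicts $\Delta P<0$.

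Since $\Delta\Psi=2-2\pi\nu$, we conclude that $\nu\le1/\pi$. By \eqref{eq:half} and Lemma~\ref{lem:moment} with $\eps=0$, $\nu=\mu$, which is excluded.
\end{proof}

If $\mu$ is a limit point of $\rho$, then every limit point has energy $\F(\mu)$, and is equal to $\mu$. If not, Proposition~\ref{prop:critical} applies to every limit point. The proof of Theorem~\ref{theo:general} is complete.

\section{Radial data}\label{sec:radial}

We prove Theorem~\ref{theo:radial}. Let $\nu$ be a limit point, associated with a sequence $t_k$; it is radial. Denote by $r_\nu:(0,1)\to\R_+$ the quantile function of $r=|y|$ under $\nu$, and by $\nu_j>0$ the masses of the circles $\{r=r_j\}$ charged by $\nu$. All the $r_j$ are positive, since $\nu$ has no atom.

By Newton's theorem, \eqref{eq:critical} with radial vector fields means that
\[
r^2=\tfrac12\big(\nu(|y|<r)+\nu(|y|\le r)\big)\quad\nu\text{-a.e.}
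\]
In other words, $r_j^2$ is the midpoint of the interval, of length $\nu_j$, on which $r_\nu=r_j$. Outside these intervals, $r_\nu(m)^2=m$ almost everywhere. It is thus enough to show that no circle is charged.

Let $m(t,r)=\int_{|y|\le r}\rho$ and $N=\d_rm=2\pi r\rho$. Then $E[\rho]=(m/r)e_r$ and $\tau\d_tm=-2\pi rJ_r$. Fix $r_0>0$, and a smooth nondecreasing function $g$ which vanishes exactly on $[0,r_0]$ and equals $1$ for large $r$. We apply \eqref{eq:weak} with $\varphi=g(r)m(t,r)e_r$.

This is justified by mollifying $m$ in $r$. Indeed, for \eqref{eq:SP},
\[
N\le\|\nabla\rho\|_{L^1}\le2\tau\sqrt{2K}\lesssim\tau.
\]
So on $[r_0/2,\infty)$ we have $N\in H^1(dr)$, $rJ_r\in L^2(dr)$ and $rS\in L^1(dr)$, locally uniformly in time, and each term below passes to the limit.

As $\nabla\varphi\ge gN\,e_r\otimes e_r$, the first two terms in \eqref{eq:weak} add up to at least
\[
2\pi\int g\,r\,(\rho S_{rr}-J_r^2)\,dy\ge0.
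\]
When $\hbar=1$, set $\kappa=g'+g/r$, so that $\DIV\varphi=gN+\kappa m$. Then
\[
-\int\rho\,\Delta\DIV\varphi=\int_{r_0}^\infty\big(g\,\d_rN+(g'+\kappa)N+\kappa'm\big)\left(\d_rN-\frac Nr\right)dr.
\]
The term $g(\d_rN)^2$ is nonnegative. After integrating by parts in the other terms containing $\d_rN$, we see that the right hand side is at least $-C\int(N^2+N)dr\ge-C\tau$.

Let $r_t$ be the quantile function of $|y|$ under $\rho(t)$. We have proved
\[
\frac d{dt}\left(\tau\int\varphi\cdot J\right)\ge\int_0^1\frac{g(r_t(m))}{r_t(m)}\,m\big(m-r_t(m)^2\big)\,dm-\frac C\tau.
\]
By \eqref{eq:window}, $r_t\to r_\nu$ in $L^1(0,1)$, uniformly for $t\in T_k$. The integrand is a Lipschitz function of $r_t(m)$. Averaging over $T_k$, we deduce from Lemma~\ref{lem:slow} that
\[
0\ge\int_0^1\frac{g(r_\nu)}{r_\nu}\,m\,(m-r_\nu^2)\,dm=\sum_j\frac{g(r_j)}{r_j}\,\frac{\nu_j^3}{12}.
\]
Since $r_0>0$ is arbitrary, no circle is charged. Hence $\nu=\mu$, and Theorem~\ref{theo:radial} follows from Theorem~\ref{theo:general}.

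\section{Pointwise behavior of radial plasmas}\label{sec:pointwise}

\subsection{Preparation of the proof}

We now assume that $f_0$ is radial and satisfies \eqref{eq:A}. For $t\ge1$, we use the variables
\[
s=\ln t,\quad r=\frac Rt,\quad p=V-r,\quad\varrho(s,r)=t^2n(t,R),\quad m(s,r)=M(t,R),
\]
and a prime denotes the $s$-derivative along a trajectory. Then
\[
\varrho=\frac{e^s}r\iint f\,dp\,dL,\qquad\d_rm=2\pi r\varrho.
\]
By Theorem~\ref{theo:BMP}, particles stay in $\{r\ge r_*\}$. We extend $f$, $\varrho$ and $m$ by zero to $r\le r_*$. Let $\chi\ge0$ be smooth on $\R$, bounded along with its derivatives, and equal to $r^{-3}$ for $r\ge r_*$. The characteristics solve $L'=0$ and
\[
r'=p,\qquad p'+p=G(s,r,L):=\frac mr+L^2e^{-2s}\chi(r).
\]
The function $G$ is $C^2$ in $r$, and for bounded $L$,
\begin{equation}\label{eq:dG}
\d_rG=2\pi\varrho-\frac m{r^2}+O(e^{-2s}).
\end{equation}

\begin{lemma}\label{lem:mass}
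We have $m(s,r)\le Cr^2/(1+s)$. Every particle satisfies, with $h=p/r$,
\[
|h|\le\frac C{1+s},\qquad|p|\le\frac C{\sqrt{1+s}},\qquad r(\si)\le Cr(s)\quad\text{for }0\le\si\le s.
\]
\end{lemma}

\begin{proof}
Fix $s$ and $\bar r\ge r_*$. Let $\mathcal S$ be the set of particles with $r(s)\le\bar r$, whose mass is $\bar m=m(s,\bar r)$. Along a particle,
\begin{equation}\label{eq:r2}
(r^2)''+(r^2)'=2p^2+2rG\ge2m(\si,r(\si)).
\end{equation}
The integral of the right hand side over $\mathcal S$ is at least $\bar m^2$, since in every pair of particles of $\mathcal S$, one encloses the other. So $\mathcal I(\si)=\int_{\mathcal S}r(\si)^2$ satisfies $\mathcal I''+\mathcal I'\ge\bar m^2$, with $|\mathcal I'(0)|\le C\bar m$. Therefore
\[
\bar m\,\bar r^2\ge\mathcal I(s)\ge\bar m^2(s-1)-C\bar m,
\]
which gives the first claim.

As $G\ge0$, we have $p\ge-Ce^{-s}$, hence the last claim and the lower bounds on $p$ and $h$. The upper bounds follow from
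\begin{equation}\label{eq:h}
h'+h+h^2=\frac Gr\le\frac C{1+s},
\end{equation}
and from $p'+p=G\le C/\sqrt{1+s}$, where we have used $m\le\sqrt m$.
\end{proof}

From now on, $s\ge s_0$, where $s_0$ is large. The next lemma shows that the velocities present at a given point are very close to each other.

\begin{lemma}\label{lem:spread}
If two particles have the same position $r$ at time $s$, then $|p_1(s)-p_2(s)|\le Cre^{-s}$.
\end{lemma}

\begin{proof}
Suppose $p_1(s)<p_2(s)$. Let $(s_1,s)\subset(s_0,s)$ be the maximal interval ending at $s$ on which $\delta=r_1-r_2>0$. On this interval, since $m$ is nondecreasing in $r$,
\[
\delta''+\delta'\ge-\frac{m(\si,r_2)}{r_2^2}\,\delta-Ce^{-2\si}\ge-\frac{G(\si,r_2,L_2)}{r_2}\,\delta-Ce^{-2\si}.
\]
Set $Z=-e^\si(\delta'+h_2\delta)/r_2$ and $Z^*=\max_{[s_1,s]}Z>0$. Using \eqref{eq:h}, we compute
\[
Z'\le2h_2^2\,\frac{e^\si\delta}{r_2}+Ce^{-\si},\qquad(r_2\delta)'=-e^{-\si}r_2^2Z.
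\]
We may assume $|h_2|\le1/4$. Since $\delta(s)=0$, the second relation yields
\[
\frac{e^\si\delta(\si)}{r_2(\si)}=\int_\si^se^{\si-\tilde\si}\,\frac{r_2(\tilde\si)^2}{r_2(\si)^2}\,Z(\tilde\si)\,d\tilde\si\le2Z^*.
\]
Thus $Z^*\le Z(s_1)+CZ^*/s_0+C$, where the constant in front of $Z^*$ comes from Lemma~\ref{lem:mass} and does not depend on $s_0$.

If $s_1=s_0$, then $Z(s_1)$ is bounded. Otherwise $\delta(s_1)=0\le\delta'(s_1)$, so $Z(s_1)\le0$. For $s_0$ large we get $Z^*\le C$, and the lemma follows since $Z(s)=e^s(p_2-p_1)/r$.
\end{proof}

We next decompose $f$ into monokinetic streams; see \cite{BEH} for this classical point of view. Let $\mathcal R$ be a compact rectangle whose interior contains the origin and all the values of $(p,L)$ on $\supp f(s_0)$. For $\alpha=(\xi,L)\in\mathcal R$, let $w_\alpha(s,r)$ solve
\[
D_\alpha w_\alpha+w_\alpha=G(s,r,L),\quad w_\alpha(s_0,r)=\xi,\qquad D_\alpha:=\d_s+w_\alpha\d_r.
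\]
Its derivative $q_\alpha=\d_rw_\alpha$ satisfies
\begin{equation}\label{eq:riccati}
D_\alpha q_\alpha+q_\alpha+q_\alpha^2=\d_rG\ge2\pi\varrho-\frac Cs,\qquad q_\alpha(s_0)=0.
\end{equation}
If $s_0$ is large, $-2C/s$ is a subsolution. Changing the constant, we have
\begin{equation}\label{eq:qlow}
q_\alpha\ge-\frac Cs\ge-\frac16.
\end{equation}
So characteristics of the same stream do not cross, and $w_\alpha$ is global and $C^2$ in $r$. Every particle lies on the graph $p=w_\alpha(s,r)$ with $\alpha=(p(s_0),L)$, which we call its label. We fix $s_0$, and allow constants to depend on it.

Define $a_\alpha$ and $B_\alpha$ by
\[
D_\alpha a_\alpha=0,\quad D_\alpha B_\alpha=q_\alpha,\qquad a_\alpha(s_0,r)=r,\quad B_\alpha(s_0,r)=0.
\]
Then $\d_ra_\alpha=e^{-B_\alpha}\le Cs^C$ and $\d_\xi w_\alpha=e^{s_0-s-B_\alpha}>0$. Consequently,
\begin{equation}\label{eq:rhostream}
\varrho=\frac{e^{s_0}}r\int_{\mathcal R}\phi_\alpha e^{-B_\alpha}d\alpha,\qquad
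\phi_\alpha:=f(s,r,w_\alpha,L)=f(s_0,a_\alpha,\xi,L).
\end{equation}
Since $D_\alpha\d_\xi a_\alpha=-e^{s_0-s-2B_\alpha}$ is integrable in $s$, we have
\begin{equation}\label{eq:phi}
|\d_\xi\phi_\alpha|\le C,\qquad|\d_r\phi_\alpha|\le Cs^C.
\end{equation}
Finally, for $\beta=(\tilde\xi,\tilde L)\in\mathcal R$, the difference $d=e^s(w_\beta-w_\alpha)$ solves
\begin{equation}\label{eq:d}
D_\alpha d=-q_\beta d+(\tilde L^2-L^2)e^{-s}\chi,\qquad\text{hence}\quad|d|\le Cs^C.
\end{equation}

\subsection{Decay of the density}

No useful bound on $\d_r\varrho$ is available yet. Instead, we show that if $\varrho$ is not small at some point, then it was not small in the past of most particles found there. The repulsion has then diluted these particles.

\begin{lemma}\label{lem:small}
We have $\|\varrho(s)\|_{L^\infty}\le Cs^{-1/6}$.
\end{lemma}

\begin{proof}
Fix $s$ large and $r\ge r_*$. View $f(s,r,\cdot,\cdot)$ as a function of $\zeta=e^sp/r$ and $L$, so that $\varrho(s,r)=\iint f\,d\zeta\,dL$. By Lemma~\ref{lem:spread}, this function is supported in a rectangle with sides of bounded length. Set $\eps=s^{-1/6}$, $\lambda=\eps^2$, and
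\begin{align*}
X&=\{(\zeta,L):\ f(\tilde\zeta,L)\ge\eps\text{ whenever }|\tilde\zeta-\zeta|\le\lambda\},\\
Y&=\{(\zeta,L)\in X:\ |\{\tilde L:(\zeta,\tilde L)\in X\}|\ge\lambda\}.
\end{align*}
For fixed $L$, the map $\xi\mapsto\zeta$ is increasing. By \eqref{eq:phi}, at most $C/\eps$ components of $\{\zeta:f>\eps\}$ contain a point where $f\ge2\eps$. Hence $|\{f\ge2\eps\}\setminus X|\le C\lambda/\eps$. By Fubini's theorem, $|X\setminus Y|\le C\lambda$. Therefore
\begin{equation}\label{eq:split}
\varrho(s,r)\le C\eps+C|Y|.
\end{equation}

Consider a particle $(\zeta,L)\in Y$, with label $\alpha$ and trajectory $r_\alpha(\si)$. Let $\tilde L$ be such that $(\zeta,\tilde L)\in X$, and let $\beta_\pm=(\xi_\pm,\tilde L)$ be the labels of the points $(\zeta\pm\lambda,\tilde L)$. Put
\[
d_\pm(\si)=e^\si(w_{\beta_\pm}-w_\alpha)(\si,r_\alpha(\si)),\qquad\text{so that}\quad d_\pm(s)=\pm\lambda r.
\]
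By \eqref{eq:qlow} and \eqref{eq:d}, $(\pm d_\pm)'\le\frac C\si(\pm d_\pm)+Ce^{-\si}$ as long as $\pm d_\pm>0$. Going backward in time, and using $\lambda r\gg e^{-s/2}$, we get
\[
\pm d_\pm(\si)\ge c\lambda r\quad\text{for }\si\in[s/2,s].
\]
For $\beta=(\xi,\tilde L)$ with $\xi_-\le\xi\le\xi_+$, we have $\phi_\beta(s,r)\ge\eps$, and
\[
|D_\alpha\phi_\beta|=|(w_\alpha-w_\beta)\d_r\phi_\beta|\le C\si^Ce^{-\si}.
\]
So $\phi_\beta(\si,r_\alpha(\si))\ge\eps/2$ on $[s/2,s]$. We integrate in $p$, and then over the set of admissible $\tilde L$, whose measure is at least $\lambda$. Since $r_\alpha(\si)\le Cr$, this gives
\[
\varrho(\si,r_\alpha(\si))\ge c\,\eps\lambda^2=c\,s^{-5/6},\qquad\si\in[s/2,s].
\]
This dominates the term $C/\si$ in \eqref{eq:riccati}. Hence $q_\alpha\ge cs^{-5/6}$ along the trajectory for $\si\in[3s/4,s]$, and $B_\alpha(s,r)\ge cs^{1/6}-C\ln s$.

As $d\zeta\,dL=r^{-1}e^{s_0-B_\alpha}d\alpha$, we obtain $|Y|\le Cs^Ce^{-cs^{1/6}}$, and we conclude by \eqref{eq:split}.
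\end{proof}

Below, $e^{o(s)}$ stands for a quantity bounded by $C_\eps e^{\eps s}$ for every $\eps>0$, uniformly in $r$ and in the labels.

\begin{lemma}\label{lem:reg}
We have $e^{|B_\alpha|}+|\d_rB_\alpha|+|\d_rq_\alpha|=e^{o(s)}$, and $q_\beta-q_\alpha=e^{-s+o(s)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:dG}, \eqref{eq:riccati} and Lemma~\ref{lem:small}, $|q_\alpha|\le Cs^{-1/6}$, so $|B_\alpha|\le Cs^{5/6}$. Let $\Pi(s)$ and $\Gamma(s)$ be the suprema, over $r$ and $\alpha$, of $|\d_rB_\alpha|$ and $|\d_rq_\alpha|$. From \eqref{eq:rhostream},
\[
|\d_r^2G|\le C+2\pi|\d_r\varrho|\le Cs^{-1/6}\Pi+Cs^C.
\]
On the other hand,
\[
D_\alpha\d_rq_\alpha+(1+3q_\alpha)\d_rq_\alpha=\d_r^2G,\qquad D_\alpha\d_rB_\alpha+q_\alpha\d_rB_\alpha=\d_rq_\alpha.
\]
In view of \eqref{eq:qlow}, we infer
\[
\Gamma(s)\le C\int_{s_0}^se^{-(s-\si)/2}\big(\si^{-1/6}\Pi+\si^C\big)d\si,\qquad
\Pi(s)\le\int_{s_0}^s\big(C\si^{-1/6}\Pi+\Gamma\big)d\si.
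\]
Gronwall's lemma gives $\Pi+\Gamma\le Ce^{Cs^{5/6}}$. The last claim follows from \eqref{eq:d} and
\[
(D_\alpha+1+q_\alpha+q_\beta)(q_\beta-q_\alpha)=-(w_\beta-w_\alpha)\d_rq_\beta+O(e^{-2s}).\qedhere
\]
\end{proof}

\subsection{Sharp rate}

Follow a particle with label $\alpha$. We have
\[
D_\alpha\big(\phi_\beta e^{-B_\beta}\big)=-q_\beta\phi_\beta e^{-B_\beta}+(w_\alpha-w_\beta)\,\d_r\big(\phi_\beta e^{-B_\beta}\big).
\]
Integrate in $\beta$, and use \eqref{eq:rhostream} and Lemma~\ref{lem:reg}. With $b=q_\alpha+h$, we find
\[
\varrho'=-b\varrho+O(e^{-s/2}).
\]
Adding \eqref{eq:h} and \eqref{eq:riccati}, we see from \eqref{eq:dG} that $z=b-2\pi\varrho$ solves
\[
z'+z=2\pi b\varrho-q_\alpha^2-h^2+O(e^{-s/2}).
\]

Suppose that $\|\varrho(s)\|_{L^\infty}\le Cs^{-\gamma}$ for some $\gamma\in(0,1]$. Then $|q_\alpha|+|h|\le Cs^{-\gamma}$, so $|z|\le Cs^{-2\gamma}$, and
\begin{equation}\label{eq:ode}
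\varrho'\le-2\pi\varrho^2+Cs^{-2\gamma}\varrho+Ce^{-s/2}.
\end{equation}
For $A$ large, $As^{-\min(2\gamma,1)}$ is a supersolution. Every point where $\varrho>0$ is the position of a particle, so the assumption holds with $\gamma$ replaced by $\min(2\gamma,1)$.

Starting from $\gamma=1/6$, we reach $\gamma=1$ in three steps. For this value, $\frac1{2\pi s}+\frac{A\ln s}{s^2}$ is a supersolution of \eqref{eq:ode} if $A$ is large. In view of \eqref{eq:tau}, this means that
\[
\|\rho(t)\|_{L^\infty}\le\frac1\pi\left(1+C\frac{\ln\ln t}{\ln t}\right).
\]
Lemmas~\ref{lem:apriori} and~\ref{lem:moment} now give the announced estimate for $\|\rho-\mu\|_{L^1}$. In particular, $\|\rho(t)\|_{L^\infty}\to1/\pi$. Also,
\[
\|E[\rho]-E[\mu]\|_{L^\infty}\lesssim\|\rho-\mu\|_{L^1}^{1/2}\|\rho-\mu\|_{L^\infty}^{1/2}\to0,
\]
and $\|E[\mu]\|_{L^\infty}=1$. This proves the first point of Theorem~\ref{theo:pointwise}.

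\subsection{Characteristics}

Along a particle, the continuity equation and Lemma~\ref{lem:spread} give
\[
\left|\frac d{ds}m(s,r(s))\right|=2\pi e^s\left|\iint(p(s)-p)f\,dp\,dL\right|\le Cr^2\varrho\,e^{-s}=e^{-s+o(s)}.
\]
So $m(s,r(s))=m_\infty+e^{-s+o(s)}$ uniformly, and $m_\infty$ is continuous. For each $s$, $m(s,r(s))$ is uniformly distributed on $[0,1]$, hence so is $m_\infty$.

By \eqref{eq:r2} and Lemma~\ref{lem:mass}, $(r^2)''+(r^2)'=2m_\infty+O(1/s)$. Therefore $r^2=2m_\infty s+O(\ln s)$. The same holds for $V^2=(r+p)^2$, since $rp=O(1)$.

By compactness, $m_\infty$ vanishes somewhere on $\supp f_0$. For such a particle, $G=e^{-s+o(s)}$, so $p$ is integrable and $r$ converges to a limit, which is at least $r_*$.

Consider now a particle with $f_0>0$ and label $\alpha=(\xi,L)$. If $\beta=(\tilde\xi,\tilde L)$ satisfies $\tilde\xi<\xi$ and $|\tilde L|<|L|$, then $w_\beta\le w_\alpha$ by \eqref{eq:d}. Hence the particles with such labels which are behind the given one at time $s_0$ stay behind it forever. They have positive mass, because $L\ne0$ and $f(s_0)$ is positive near the given particle. So $m_\infty>0$, and the second point of Theorem~\ref{theo:pointwise} is proved.

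\subsection{Modified scattering}

Use the index $0$ for the label $(0,0)$, and let $t_0=e^{s_0}$. The functions $U=r+w_0$ and $a=a_0$ solve the system in Theorem~\ref{theo:pointwise}, and $\d_Ra=e^{-s-B_0}>0$. Set
\[
\eta=\frac{V-U}{\d_Ra}=e^{s+B_0}(p-w_0),
\]
and define $g$ by $f=g(s,a,\eta,L)$.

Along a particle with label $\beta$, \eqref{eq:d} and Lemma~\ref{lem:reg} yield
\begin{align*}
a'&=e^{-B_0}(w_\beta-w_0)=e^{-s+o(s)},\\
\eta'&=\eta\,(w_\beta-w_0)\,\d_rB_0+e^{B_0}L^2e^{-s}\chi=e^{-s+o(s)}.
\end{align*}
In particular, $g(s)$ is supported in a fixed compact set.

For fixed $L$, and $\beta=(\xi,L)$, the map $(r,\xi)\mapsto(a,\eta)$ has derivatives
\[
\d_ra=e^{-B_0},\quad\d_\xi a=0,\quad\d_\xi\eta=e^{s_0+B_0-B_\beta},\quad\d_r\eta=\eta\,\d_rB_0+e^{s+B_0}(q_\beta-q_0).
\]
By Lemma~\ref{lem:reg}, the inverse of its Jacobian matrix is $e^{o(s)}$. Since $g(s,a,\eta,L)=\phi_\beta(s,r)$, \eqref{eq:phi} gives $|\d_ag|+|\d_\eta g|=e^{o(s)}$.

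Finally, $g$ is constant along particles, so
\[
\d_sg=-a'\,\d_ag-\eta'\,\d_\eta g=e^{-s+o(s)}.
\]
Thus $g(s)$ converges uniformly to some $f_\infty\in C_c(\R^3)$, at the rate $e^{-s+o(s)}$. This completes the proof of Theorem~\ref{theo:pointwise}.

\end{document}
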